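\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
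\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\ncl}[1]{\left[ #1 \right]^{-\|\cdot\|}}

\begin{document}

\title[Morita equivalence is a Banach space invariant]{Strong Morita equivalence of operator spaces \\ is a Banach space invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K_{I,J}$ be the space of compact operators from $\ell^2(J)$ to $\ell^2(I)$, where $|I|=\aleph_1$ and $|J|=\aleph_2$.
For separable operator spaces $X$ and $Y$ we prove that the ordinary Banach--Mazur distance between $\K_{I,J}\otimes X$ and $\K_{I,J}\otimes Y$ equals the completely bounded distance between the stabilizations $\K\otimes X$ and $\K\otimes Y$.
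Moreover $X$ and $Y$ are strongly $\Delta$-equivalent if and only if these two Banach spaces are isometric.
Neither cardinal can be lowered.
There are versions for spaces of any density, for dual operator spaces, and for vector-valued Schatten classes with $p\neq 2$.
For the usual stabilization we extend Kadison's theorem to all unital operator spaces: if $X$ is unital, then every surjective linear isometry from $\K\otimes X$ onto $\K\otimes Y$ is the direct sum of a complete isometry and a complete anti-isometry.
\end{abstract}

\maketitle

\section{Introduction}

Rieffel's strong Morita equivalence \cite{Rie74} identifies C*-algebras that have the same module theory.
By the theorem of Brown, Green and Rieffel \cite{BGR77}, for $\si$-unital algebras it amounts to an isomorphism of the stabilizations $\K\otimes A$ and $\K\otimes B$.
Blecher, Muhly and Paulsen \cite{BMP00} developed a Morita theory for non-selfadjoint algebras.
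A second theory, built on ternary rings of operators (TRO's), retains the link with stable isomorphism.
It covers dual operator spaces \cite{EPT10}, operator algebras \cite{Ele16} and operator systems \cite{EKT21}.
For operator spaces it is due to Eleftherakis and Kakariadis \cite{EleKak17}, who call $X$ and $Y$ \emph{strongly $\Delta$-equivalent} if
\[
\phi(X)=\ncl{M_2\psi(Y)M_1^*} \qand \psi(Y)=\ncl{M_2^*\phi(X)M_1}
\]
for some complete isometries $\phi,\psi$ and TRO's $M_1,M_2$.
Their main theorem says that two separable, or two unital, operator spaces are strongly $\Delta$-equivalent exactly when $\K\otimes X$ and $\K\otimes Y$ are completely isometric.

The C*-theory has a further feature: the norm of $\K\otimes A$ already determines the Morita class of $A$, up to replacing a direct summand by its opposite.
This goes back to Kadison's description of isometries \cite{Kad51}.
There are related results for isometries of operator algebras \cite{AraSol90} and of Hilbert C*-modules \cite{Sol01}, and for isometric algebra isomorphisms of stabilizations \cite{KKL24}.
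They all rely on a product or a triple product, and a general operator space has neither.
It is customary to regard the norm on $\K\otimes X$ as encoding the operator space $X$ \cite{Pis03, Ros00}, but this presupposes that the tensor decomposition is given.
The question is whether the Banach space alone remembers it.

For isomorphisms the distance between the two categories is large.
Pisier \cite{Pis20} showed that the free group factors are isomorphic to $\B(\ell^2)$ as Banach spaces, although they are not completely isomorphic to it.
In the other direction, Haagerup and Musat \cite{HaaMus09} distinguished uncountably many preduals of hyperfinite type III factors up to complete isomorphism, and the Banach space counterpart for hyperfinite type III algebras was obtained only recently \cite{GHZ26}.
These results are particular to von Neumann algebras.
We know of no earlier theorem that recovers the matrix norms of an arbitrary operator space from a bare Banach space.

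In this paper we prove such a theorem.
Write $\K_{I,J}=\K(\ell^2(J),\ell^2(I))$ and let $|I|=\aleph_1$ and $|J|=\aleph_2$.
We show that
\begin{equation}\label{eq:main}
d\big(\K_{I,J}\otimes X,\ \K_{I,J}\otimes Y\big)=d_{\cb}\big(\K\otimes X,\ \K\otimes Y\big)
\end{equation}
for all separable operator spaces $X$ and $Y$, and that one distance is attained exactly when the other is (Corollary \ref{C: distance}).
The left hand side is the Banach--Mazur distance, and the maps that compute it need not respect any matrix structure.
Thus the stable classification of operator spaces, both up to complete isometry and up to complete isomorphism, is a special case of the classification of Banach spaces.
In particular \emph{$X$ and $Y$ are strongly $\Delta$-equivalent if and only if the Banach spaces $\K_{I,J}\otimes X$ and $\K_{I,J}\otimes Y$ are isometric} (Theorem \ref{T: morita}).

Section \ref{S: iso} contains the proof.
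It works for any density character, for embeddings, and for Pisier's vector-valued Schatten classes with $p\neq2$ (Theorem \ref{T: main}).
We first put an arbitrary isomorphism in a canonical form on large finite grids of rows and columns.
We then isolate a completely bounded part of that form by testing it on two scalar matrices.
The combinatorial tools are the canonical and polarized partition arguments of Erd\H{o}s and Rado \cite{ErdRad50, ErdRad56, Rad54}.
Passing to submatrices in order to regularize an operator is also a familiar technique for Schatten ideals; see Arazy \cite{Ara81}.

In Section \ref{S: isometry} we turn to the usual stabilization.
We prove that \emph{if $X$ is unital and $Y$ is any operator space, then every surjective linear isometry $\K\otimes X\to\K\otimes Y$ is the direct sum of a complete isometry and a complete anti-isometry} (Theorem \ref{T: kadison}).
The same holds for every $X$ if $\K$ is replaced by $\K(H)$, with $\dim H$ larger than the density of $X$.
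The proof rests on a dichotomy valid in every complex Banach space: two contractive actions of $\B(H)$ act through a common C*-algebra on a canonical subspace, and commute modulo that subspace (Theorem \ref{T: dichotomy}).
We use Lumer's method of hermitian operators \cite{Lum63}, which also underlies \cite{KalWoo76} and \cite{HuaSuk21}.
Completely hermitian operators were used in \cite{BEZ02} to characterize multipliers; here only the norm is available.
The algebraic steps follow the coordinatization of root graded Lie algebras \cite{BerMoo92} and Herstein's analysis of Lie ideals \cite{Her69}.

Section \ref{S: app} collects the consequences.
Besides strong $\Delta$-equivalence we characterize the $\Delta$-equivalence of dual operator spaces (Theorem \ref{T: dual}).
We also obtain an Amir--Cambern theorem for Morita equivalence in terms of the ordinary Banach--Mazur distance (Corollary \ref{C: AC}).
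Finally we show that $(\aleph_1,\aleph_2)$ is the least pair of infinite cardinals for which these results hold, and that Theorem \ref{T: kadison} fails for general separable operator spaces (Examples \ref{E: countable} and \ref{E: square}).

\section{Preliminaries}\label{S: pre}

All spaces are complex and complete, and $\otimes$ between operator spaces is the spatial tensor product.
Our references for operator spaces are \cite{BleLeM04, Pis03}.
We abbreviate $\K_I=\K_{I,I}$ and $\K=\K_\bN$.
The least cardinality of a subset of $X$ with dense linear span is denoted by $\delta(X)$.
The space $X^{\op}$ is $X$ with the matrix norms $\|[x_{ij}]\|_{\op}=\|[x_{ji}]\|$, and a \emph{complete anti-isometry} $X\to Y$ is a complete isometry $X\to Y^{\op}$.
The distances $d$ and $d_{\cb}$ are the infima of $\|T\|\|T^{-1}\|$ and of $\|T\|_{\cb}\|T^{-1}\|_{\cb}$ over linear bijections $T$.
If an algebra $\J$ acts on $Z$ then $[\J Z]$ is the closed linear span of $\J Z$.

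\subsection{Stable isomorphism}

Two operator spaces are \emph{stably isomorphic} if their tensor products with $\K$ are completely isometric.
We need the following from \cite[Theorem 4.3, Remark 4.4, Corollaries 4.8 and 4.10]{EleKak17}.

\begin{theorem}[Eleftherakis--Kakariadis]\label{T: EK}
If $\K_I\otimes X$ and $\K_I\otimes Y$ are completely isometric for some non-empty set $I$, then $X$ and $Y$ are strongly $\Delta$-equivalent.
If $X$ and $Y$ are strongly $\Delta$-equivalent, and are both separable or both unital, then they are stably isomorphic.
\end{theorem}

Every operator space $Z$ sits completely isometrically in its TRO envelope.
The envelope is a quotient, by a triple morphism fixing $Z$, of the TRO generated by any completely isometric copy of $Z$ \cite[Section 8.3]{BleLeM04}.
Hence surjective complete isometries of $Z$ extend to triple automorphisms of the envelope.

\subsection{Vector-valued Schatten classes}

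For $1\le p\le\infty$ let $S^p_{I,J}(X)$ be the $X$-valued Schatten class of $I\times J$ matrices \cite{Pis98}.
We write $S^p_I(X)$ when $I=J$, and $S^p_n(X)$ for $n\times n$ matrices.
We have $S^\infty_{I,J}(X)=\K_{I,J}\otimes X$, while the dual of $S^1_{I,J}(X)$ is the space $M_{I,J}(X^*)$ of bounded matrices over $X^*$.
Only these two values of $p$ are needed for Morita theory.
We use the following facts from \cite[Chapters 1 and 2]{Pis98}.
\begin{enumerate}
\item[(S1)] Finitely supported matrices are dense. Relabelling rows and columns, or adding zero ones, does not change the norm. Moreover $\|azb\|\le\|a\|\|z\|\|b\|$ for bounded scalar matrices $a,b$.
\item[(S2)] $S^p_{I,J}(S^p_{I',J'}(X))=S^p_{I\times I',J\times J'}(X)$ completely isometrically, and $\|a\otimes x\|=\|a\|_p\|x\|$ for a scalar matrix $a$.
\item[(S3)] The norm of a block diagonal matrix is the $\ell^p$-sum of the norms of its blocks, and $S^p_{I,J}(X\oplus_pY)=S^p_{I,J}(X)\oplus_pS^p_{I,J}(Y)$. Transposition identifies $S^p_{I,J}(X)^{\op}$ with $S^p_{J,I}(X^{\op})$.
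\item[(S4)] The functor $S^p_n$ preserves subspaces, and for $\phi\colon X\to Y$ we have $\|\phi\|_{\cb}=\sup_n\|\id\otimes\phi\colon S^p_n(X)\to S^p_n(Y)\|$.
\end{enumerate}

\subsection{Hermitian operators}

An operator $h$ on a Banach space $Z$ is \emph{hermitian} if $e^{ith}$ is an isometry for every real $t$.
This property passes to restrictions to invariant subspaces and to conjugates by surjective isometries.
The hermitian operators form a closed real subspace $\Her(Z)$, and
\[
\Lie(Z)=\Her(Z)\oplus i\Her(Z)
\]
is a closed Lie subalgebra of $\B(Z)$.
The involution $(h+ik)^*=h-ik$ is continuous and satisfies $[x,y]^*=[y^*,x^*]$.
The Vidav--Palmer Theorem says that a closed unital subalgebra of $\B(Z)$ which is spanned by its hermitian elements is a C*-algebra for the operator norm and this involution.
See \cite[Sections 5 and 6]{BonDun71}.
A unital contractive homomorphism from a C*-algebra to $\B(Z)$ takes values in $\Lie(Z)$ and preserves the involution.

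We also use two standard facts about C*-algebras.
A contractive action of a C*-algebra $\J$ on $Z$ extends to a unital contractive action of the multiplier algebra $\M(\J)$ on $[\J Z]$.
A unital C*-algebra containing two isometries with orthogonal ranges has no non-zero bounded trace, so it is the closed linear span of its commutators.

\section{Banach Space Isomorphism}\label{S: iso}

Throughout this section we fix $p\in[1,\infty]$ with $p\ne2$ and drop it from the notation $S^p$.
We also fix an infinite cardinal $\ka$, a set $\La$ of cardinality $\ka$, and operator spaces $X$ and $Y$ with $\delta(X),\delta(Y)\le\ka$.
The index sets fall in one of two cases, rectangular or square:
\[
\text{(R)}\quad \ka<|I|<|J|, \qquad\qquad \text{(S)}\quad I=J \text{ and } |I|>\ka^+.
\]
We put $\bX=S_\La(X)$ and $\bY=S_\La(Y)$.
Finally $T\colon S_{I,J}(X)\to S_{I,J}(Y)$ is a linear map for which there are constants $C_1,C_2>0$ with
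\begin{equation}\label{eq:T}
C_1\|z\|\le\|Tz\|\le C_2\|z\| \quad\text{for all } z.
\end{equation}

\subsection{Canonical forms}

An \emph{$n$-grid} is a product of two sets with $n$ elements each.
Let $\PP$ be the set of the four subsets of $\{1,2\}$.
For a point $w=(w_1,w_2)$ and $P\in\PP$ we write $w|_P=(w_i)_{i\in P}$.

\begin{definition}
A family $(r_w)$ of maps on a set $F$, indexed by a grid, has \emph{type} $\tau\colon F\to\PP$ if
\[
r_w(k)=r_{w'}(k') \iff k=k' \text{ and } w|_{\tau(k)}=w'|_{\tau(k)}.
\]
\end{definition}

The next lemma is a form of Rado's canonical product theorem \cite{Rad54}.

\begin{lemma}\label{L: type}
For every finite set $F$ and $n\in\bN$ there is an $N\in\bN$ with the following property.
If $(r_w)$ and $(c_w)$ are families of injective maps on $F$ indexed by an $N$-grid, then there is an $n$-subgrid on which each of them has a type.
\end{lemma}

\begin{proof}
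We may assume that $n\ge3$, and it is enough to treat one family and repeat.
Order the two sides of the grid.
Colour each $2$-subgrid by the list of equalities among the values $r_w(k)$ at its four points.
The product Ramsey theorem \cite[Chapter 5]{GRS90} gives a homogeneous $n$-subgrid if $N$ is large.
On it, the truth of $r_{\al\be}(k)=r_{\al'\be'}(k')$ depends only on $k$ and $k'$, on the order relation between $\al$ and $\al'$, and on that between $\be$ and $\be'$.
Let $\tau(k)$ be the set of coordinates of $w$ on which $r_w(k)$ actually depends.

Suppose that $r_{\al\be}(k)=r_{\al'\be'}(k')$ with $\al<\al'$.
For $\al_1<\al_2<\al_3$ we get
\[
r_{\al_2\be}(k)=r_{\al_3\be'}(k')=r_{\al_1\be}(k)=r_{\al_2\be'}(k').
\]
By homogeneity $1\notin\tau(k)\cup\tau(k')$.
The same argument applies if $\al>\al'$, and to the second coordinate.
So $r_w(k)=r_{w'}(k')$ forces $w$ and $w'$ to agree on $\tau(k)\cup\tau(k')$.
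Then $r_w(k)=r_w(k')$, and hence $k=k'$.
The converse implication holds by the definition of $\tau$.
\end{proof}

Each pair of maps $\tau,\si\colon\La\to\PP$ has a model.
Let
\[
\hat I=\{(k,u)\mid k\in\La,\ u\in\bN^{\tau(k)}\} \qand \hat J=\{(l,u)\mid l\in\La,\ u\in\bN^{\si(l)}\}.
\]
For $w\in\bN^2$ define the isometry $\theta_w\colon\bX\to S_{\hat I,\hat J}(X)$ by
\[
\theta_w(e_{kl}\otimes x)=e_{(k,w|_{\tau(k)}),\,(l,w|_{\si(l)})}\otimes x.
\]
We use the same symbol for $Y$.

\begin{proposition}\label{P: model}
There are maps $\tau,\si\colon\La\to\PP$ and a bounded operator $t\colon\bX\to\bY$, surjective if $T$ is, such that
\begin{equation}\label{eq:model}
C_1\Big\|\sum_w\theta_w(z_w)\Big\|\le\Big\|\sum_w\theta_w(tz_w)\Big\|\le C_2\Big\|\sum_w\theta_w(z_w)\Big\|
\end{equation}
for every finitely supported family $(z_w)_{w\in\bN^2}$ in $\bX$.
The sets $\tau^{-1}(\{1\})$ and $\si^{-1}(\{2\})$ have cardinality $\ka$.
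In case \textup{(R)} no $\tau(k)$ contains $2$, and in case \textup{(S)} we have $\tau=\si$.
\end{proposition}

\begin{proof}
Let $A$ be a set of cardinality $\ka^+$.
Let $B$ be a set of cardinality $|I|^+$ in case (R), and $\ka^{++}$ in case (S).
Partition $\La$ into three sets $\La_1,\La_2,\La_3$ of cardinality $\ka$.
Choose injections $f_\al\colon\La_1\to I$ for $\al\in A$, and $g_\be\colon\La_2\to J$ for $\be\in B$.
We take the ranges of the $f_\al$ to be pairwise disjoint, and likewise for the $g_\be$.
In case (S) we take all these ranges to be pairwise disjoint.

Every matrix has countable support.
So if $I_0$ and $J_0$ have cardinality $\ka$, then $T(S_{I_0,J_0}(X))$ is supported on $\ka$ rows and $\ka$ columns.
The same holds for $T^{-1}$ when $T$ is surjective.
Iterating countably many times, we find for each $w=(\al,\be)\in A\times B$ injections
\[
r_w\colon\La\to I \qand c_w\colon\La\to J,
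\]
extending $f_\al$ and $g_\be$ respectively, such that $T$ maps $S_{r_w(\La),c_w(\La)}(X)$ into $S_{r_w(\La),c_w(\La)}(Y)$, and onto it if $T$ is surjective.
In case (S) we take $r_w=c_w$.
Let $\iota_w(e_{kl}\otimes x)=e_{r_w(k),c_w(l)}\otimes x$.
Then $T\iota_w=\iota_wt_w$ for operators $t_w\colon\bX\to\bY$ of norm at most $C_2$, which are surjective if $T$ is.
Give $\Omega=\{t_w\mid w\in A\times B\}$ the strong operator topology.
Since $\Omega$ is bounded and $\bX,\bY$ have dense subsets of cardinality at most $\ka$, this topology has a base of cardinality at most $\ka$.

We claim that some $t\in\Omega$ has the following property.
\begin{enumerate}
\item[$(*)$] For every neighbourhood $U$ of $t$, finite $F\subseteq\La$ and $N\in\bN$, there is an $N$-grid in $A\times B$ on which $t_w\in U$ and on which, in case (R), $r_{\al\be}|_F$ does not depend on $\be$.
\end{enumerate}
Otherwise $\Omega$ is covered by a family $\U$ of at most $\ka$ basic open sets $U$, for each of which there is no such grid for some $F_U$ and $N_U$.
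Fix $\be\in B$.
As $|A|>\ka$, there are $U_\be\in\U$ and a set $A_\be\subseteq A$ with $N_{U_\be}$ elements such that $t_{\al\be}\in U_\be$ for all $\al\in A_\be$.
The pair $(U_\be,A_\be)$ takes at most $\ka^+$ values.
In case (R) we record in addition the restrictions of $r_{\al\be}$ to $F_{U_\be}$ for $\al\in A_\be$, and the whole record takes at most $|I|$ values.
In both cases there are fewer than $|B|$ values, so infinitely many $\be$ have the same record.
This produces a forbidden grid and proves the claim.

Fix $t$ as in $(*)$.
By Lemma \ref{L: type}, for every triple $\nu=(U,F,n)$ there is an $n$-grid as in $(*)$ on which $(r_w|_F)$ and $(c_w|_F)$ have types $\tau_\nu$ and $\si_\nu$.
Extend these types arbitrarily to $\La$.
The triples form a directed set; let $(\tau,\si)$ be a cluster point of $(\tau_\nu,\si_\nu)$ in the compact space $\PP^\La\times\PP^\La$.
Then for every $(U,F,n)$ there is an $n$-grid as in $(*)$ on which the two families have types $\tau|_F$ and $\si|_F$.
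Taking $n=2$ shows that $\tau=\{1\}$ on $\La_1$ and $\si=\{2\}$ on $\La_2$.
It also shows that $2\notin\tau(k)$ in case (R), and that $\tau=\si$ in case (S).

It remains to prove \eqref{eq:model}.
Let $(z_w)$ be supported in $\{1,\dots,n\}^2$ and let $\eps>0$.
Choose a finite $F$ such that every $z_w$ and every $tz_w$ is within $\eps$ of its truncation to $F\times F$.
Let $U$ consist of the $t'\in\Omega$ with $\|t'z_w-tz_w\|<\eps$ for all $w$.
Take an $n$-grid for $(U,F,n)$ as above, and identify it with $\{1,\dots,n\}^2$.
If matrices $y_w$ are supported in $F\times F$, then $\sum\iota_w(y_w)$ and $\sum\theta_w(y_w)$ differ only by a relabelling of rows and columns, by the definition of type.
Therefore
\[
\Big|\,\big\|\sum\iota_w(z_w)\big\|-\big\|\sum\theta_w(z_w)\big\|\,\Big|\le2n^2\eps
\]
and, since $T\iota_w=\iota_wt_w$,
\[
\Big|\,\big\|T\sum\iota_w(z_w)\big\|-\big\|\sum\theta_w(tz_w)\big\|\,\Big|\le3n^2\eps.
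\]
Now apply \eqref{eq:T} and let $\eps$ tend to zero.
\end{proof}

\subsection{Complete boundedness}

The model splits $\bX$ into sixteen blocks.
On two of them the norm in \eqref{eq:model} is a matrix norm or a transposed matrix norm.
We show that $t$ is triangular with respect to a filtration whose middle quotient consists of these two blocks.

\begin{theorem}\label{T: main}
Let $T$ satisfy \eqref{eq:T}.
In case \textup{(R)} there is an injective linear map
\[
\phi\colon S_\La(X)\to S_\La(Y)
\]
with $\|\phi\|_{\cb}\le C_2$, whose inverse on its range has completely bounded norm at most $1/C_1$.
If $T$ is surjective then so is $\phi$.
In case \textup{(S)} the same holds with $X\oplus_pX^{\op}$ and $Y\oplus_pY^{\op}$ in place of $X$ and $Y$.
\end{theorem}

\begin{proof}
Take $\tau$, $\si$ and $t$ from Proposition \ref{P: model}.
For $P,Q\in\PP$ let $\bX_{PQ}$ consist of the matrices in $\bX$ supported in $\tau^{-1}(P)\times\si^{-1}(Q)$, and write $z=\sum z_{PQ}$ accordingly.
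Call $(\{1\},\{2\})$ and $(\{2\},\{1\})$ the \emph{main} pairs.
Let $\pi$ be the projection of $\bX$ onto the sum $E(X)$ of the two main blocks.
We give $E(X)$ the operator space structure
\[
E(X)=\bX_{\{1\}\{2\}}\oplus_p\big(\bX_{\{2\}\{1\}}\big)^{\op}.
\]
In case (R) the second block is zero and $E(X)$ is a copy of $S_\La(X)$.
In case (S) it is a copy of $S_\La(X\oplus_pX^{\op})$, by (S3).
The same notation applies to $Y$.
We will show that $\phi=\pi t|_{E(X)}\colon E(X)\to E(Y)$ is the required map.

\smallskip
\noindent\emph{The upper bound.}
Let $z_{ij}=z_{ij}'+z_{ij}''\in E(X)$ be split into its two blocks.
Then $\sum\theta_{ij}(z_{ij})$ is block diagonal with blocks $[z'_{ij}]$ and $[z''_{ji}]$.
So (S2) and (S3) give
\begin{equation}\label{eq:E}
\Big\|\sum_{i,j=1}^n\theta_{ij}(z_{ij})\Big\|=\|[z_{ij}]\|_{S_n(E(X))}.
\end{equation}
For $y_{ij}\in\bY$, the matrix $\sum\theta_{ij}(\pi y_{ij})$ is obtained from $\sum\theta_{ij}(y_{ij})$ by keeping two corners that share no rows and no columns.
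This operation is a compression followed by an average over a change of signs, so it is contractive by (S1).
By \eqref{eq:model} and \eqref{eq:E} we get
\begin{equation}\label{eq:upper}
\|[\phi z_{ij}]\|_{S_n(E(Y))}\le C_2\|[z_{ij}]\|_{S_n(E(X))}.
\end{equation}

\smallskip
\noindent\emph{The filtration.}
For a scalar matrix $a=[a_w]\in M_n$ put
\[
N_a(z)=\Big\|\sum_wa_w\theta_w(z)\Big\| \qand a^{PQ}=\sum_wa_w\,e_{w|_P,\,w|_Q}.
\]
If $z\in\bX_{PQ}$ then $\sum a_w\theta_w(z)=a^{PQ}\otimes z$.
Different blocks go to different corners of the model.
Hence for all $z\in\bX$ we have
\begin{equation}\label{eq:blocks}
\max_{P,Q}\|a^{PQ}\|_p\|z_{PQ}\|\le N_a(z)\le\sum_{P,Q}\|a^{PQ}\|_p\|z_{PQ}\|.
\end{equation}

For even $n=2h$ consider the two $n\times n$ matrices
\[
\begin{bmatrix}1&-1\\-1&1\end{bmatrix}\otimes[1]_{j,k=1}^h
\qand
\begin{bmatrix}1&-1\\-1&1\end{bmatrix}\otimes\big[e^{2\pi ijk/h}\big]_{j,k=1}^h.
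\]
Their entries are unimodular, and their row and column sums vanish.
Their Schatten $p$-norms are $n$ and $nh^{1/p-1/2}$.
Since $p\neq2$ we can name them $a_n$ and $b_n$ so that $\|b_n\|_p=o(\ga_n)$, where $\ga_n=\|a_n\|_p$.

If $(P,Q)$ is a main pair, then $a^{PQ}$ is $a$ or its transpose.
If it is not, we claim that
\begin{equation}\label{eq:same}
\|a_n^{PQ}\|_p=\|b_n^{PQ}\|_p.
\end{equation}
When $P\cup Q\neq\{1,2\}$ both matrices are zero, because the row and column sums vanish.
Otherwise $P$ or $Q$ equals $\{1,2\}$.
Then every entry has a row or a column to itself, so the two matrices differ by a diagonal unitary.
This proves \eqref{eq:same}.

Define
\[
V_0(X)=\{z\in\bX\mid N_{a_n}(z)=o(\ga_n)\}, \qquad V(X)=\{z\in\bX\mid N_{b_n}(z)=o(\ga_n)\}.
\]
By \eqref{eq:blocks}, $V_0(X)$ is the sum of those blocks for which $\|a_n^{PQ}\|_p=o(\ga_n)$, and none of these is a main block.
By \eqref{eq:blocks} and \eqref{eq:same},
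\[
V(X)=E(X)\oplus V_0(X).
\]
On the other hand \eqref{eq:model} gives $C_1N_a(z)\le N_a(tz)\le C_2N_a(z)$ for every $a$.
Therefore
\[
t^{-1}(V_0(Y))=V_0(X) \qand t^{-1}(V(Y))=V(X).
\]
Thus $\phi$ is the map induced by $t$ from $V(X)/V_0(X)$ to $V(Y)/V_0(Y)$.
In particular $\phi$ is surjective if $t$ is.

\smallskip
\noindent\emph{The lower bound.}
Let $[z_{ij}]\in S_n(E(X))$.
The elements $y_{ij}=tz_{ij}-\phi z_{ij}$ lie in $V_0(Y)$.
For even $m$ apply \eqref{eq:model} to the entries of the $nm\times nm$ matrix $[z_{ij}]\otimes a_m/\ga_m$.
The part coming from $y_{ij}$ is indexed by an $m$-grid, and it has norm $N_{a_m}(y_{ij})/\ga_m$.
By \eqref{eq:E} and (S2) we obtain
\[
C_1\|[z_{ij}]\|_{S_n(E(X))}\le\|[\phi z_{ij}]\|_{S_n(E(Y))}+\sum_{i,j=1}^n\frac{N_{a_m}(y_{ij})}{\ga_m}.
\]
The last sum tends to zero as $m\to\infty$.
Together with \eqref{eq:upper} and (S4) this completes the proof.
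\end{proof}

\begin{corollary}\label{C: distance}
In case \textup{(R)} we have
\[
d\big(S_{I,J}(X),S_{I,J}(Y)\big)=d_{\cb}\big(S_\La(X),S_\La(Y)\big),
\]
and one infimum is attained if and only if the other is.
Moreover $S_{I,J}(X)$ embeds isomorphically in $S_{I,J}(Y)$ if and only if $S_\La(X)$ embeds completely isomorphically in $S_\La(Y)$.
\end{corollary}

\begin{proof}
Theorem \ref{T: main} gives one direction of each statement.
Conversely, identify $I$ with $I\times\La$ and $J$ with $J\times\La$.
By (S2) and (S4), a map $\phi\colon S_\La(X)\to S_\La(Y)$ yields the map $\id\otimes\phi\colon S_{I,J}(X)\to S_{I,J}(Y)$, whose norm is at most $\|\phi\|_{\cb}$.
The same applies to the inverse of $\phi$.
\end{proof}

The choice $p=\infty$ and $\ka=\aleph_0$ gives \eqref{eq:main}.

\begin{corollary}\label{C: square}
In case \textup{(S)} the Banach spaces $S_I(X)$ and $S_I(Y)$ are isomorphic if and only if $S_\La(X\oplus_pX^{\op})$ and $S_\La(Y\oplus_pY^{\op})$ are completely isomorphic.
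\end{corollary}

\begin{proof}
The forward implication is Theorem \ref{T: main}.
Transposition is an isometry of $S_I(X^{\op})$ onto $S_I(X)$.
Splitting the columns in two halves shows that $S_I(X)$ is isomorphic to its square.
So $S_I(X)$ is isomorphic to $S_I(X\oplus_pX^{\op})$ as a Banach space, and the converse follows as in Corollary \ref{C: distance}.
\end{proof}

\section{Isometric Isomorphism}\label{S: isometry}

In this section $H=\ell^2(I)$ is any infinite dimensional Hilbert space.
The arguments are independent of Section \ref{S: iso}.

\subsection{Actions on Banach spaces}

Let $Z$ be a non-zero Banach space and write $\Lie=\Lie(Z)$.
By an \emph{action} on $Z$ we mean a unital contractive homomorphism $\la\colon\B(H)\to\B(Z)$.

\begin{proposition}\label{P: hull}
For every action $\la$ there is a closed subalgebra $\A_\la$ of $\B(Z)$, which is a C*-algebra for the operator norm and the involution of $\Lie$, such that
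\[
\la(\B(H))\subseteq\A_\la\subseteq\Lie \qand [\Lie,\A_\la]\subseteq\A_\la.
\]
\end{proposition}

\begin{proof}
Write $\B(H)=M_3\otimes\B(H_0)$, and let $e_{ij}\in\B(Z)$ be the images of the matrix units of $M_3$.
Let $\C$ be their commutant in $\B(Z)$.
Every $x\in\B(Z)$ is uniquely of the form $\sum e_{ij}x_{ij}$ with $x_{ij}\in\C$.
Set
\[
R=\{r\in\C\mid e_{12}r\in\Lie\} \qand \A_\la=\sum_{i,j}e_{ij}R.
\]
Permutation matrices act as isometries, so any $e_{ij}$ with $i\ne j$ may replace $e_{12}$ in the definition of $R$.
The space $R$ is closed and contains $\la(1\otimes\B(H_0))$.
It is an algebra because $[e_{12}r,e_{23}s]=e_{13}rs$.

The space $e_{12}\C$ is a joint eigenspace of the three maps $[e_{kk},\cdot\,]$, and $e_{21}\C$ is the one with the opposite eigenvalues.
Since $[e_{kk},y^*]=-[e_{kk},y]^*$ for $y\in\Lie$, each $r\in R$ has an $r^\sharp\in R$ with $(e_{12}r)^*=e_{21}r^\sharp$.
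Conjugating by permutations gives $(e_{ij}r)^*=e_{ji}r^\sharp$ for $i\neq j$.
So $\sharp$ is conjugate linear and involutive.
If $r=r^\sharp$, then
\[
(e_{11}-e_{22})r=[e_{12}r,e_{21}]=[e_{12},e_{21}r]
\]
is hermitian, and hence so is its restriction $r|_{e_{11}Z}$.
Restriction to $e_{11}Z$ is a Banach algebra isomorphism of $\C$ onto $\B(e_{11}Z)$.
By the Vidav--Palmer Theorem it carries $R$ onto a C*-algebra.
This C*-algebra contains a unital image of $\B(H_0)$, so $R$ is the closed linear span of its commutators.

For $r,s\in R$ we have
\[
e_{11}[r,s]=[e_{12}r,e_{21}s]-[e_{12}sr,e_{21}],
\]
and similarly for $e_{22}$ and $e_{33}$.
Hence $\A_\la$ is the closed Lie algebra generated by the spaces $e_{ij}R$ with $i\ne j$.
It is therefore a selfadjoint subspace of $\Lie$.
It is also a closed algebra containing $\la(\B(H))$, and the Vidav--Palmer Theorem shows that it is a C*-algebra.

Now let $x\in\Lie$ and $i\neq j$.
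For $y=[[e_{ii},x],e_{jj}]$ we have $y+[e_{ii},y]=2e_{ij}x_{ij}$.
So $x_{ij}\in R$.
Applying this to $[x,e_{ij}]$ gives $x_{ii}-x_{jj}\in R$.
Thus $x=a+d$ with $a\in\A_\la$ and $d=x_{11}\in\C\cap\Lie$.
Since $[d,e_{12}r]=e_{12}[d,r]$ we get $[d,R]\subseteq R$.
It follows that $[x,\A_\la]\subseteq\A_\la$.
\end{proof}

For each action we fix the algebra $\A_\la$ just constructed.
It is a $3\times3$ matrix algebra over a C*-algebra, so it has no non-zero commutative closed ideal.
Consequently
\begin{equation}\label{eq:orth}
\text{two commuting closed ideals of $\A_\la$ have zero product.}
\end{equation}
For two actions $\la$ and $\mu$, let $\J(\la,\mu)$ be the closed algebra generated by the commutators $[\A_\la,\A_\mu]$, and put $Z(\la,\mu)=[\J(\la,\mu)Z]$.

\begin{theorem}\label{T: dichotomy}
Let $\la$ and $\mu$ be actions on a Banach space $Z$.
Then $\J(\la,\mu)$ is a two-sided ideal of both $\A_\la$ and $\A_\mu$, and $Z(\la,\mu)$ is invariant under $\Lie$.
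On $Z(\la,\mu)$ both algebras act through unital $*$-homomorphisms into the C*-algebra $\M(\J(\la,\mu))$, which acts contractively.
On $Z/Z(\la,\mu)$ they commute.
\end{theorem}

\begin{proof}
Write $\J=\J(\la,\mu)$.
By Proposition \ref{P: hull} we have $\J\subseteq\A_\la\cap\A_\mu$.
The Jacobi and Leibniz identities give $[\Lie,\J]\subseteq\J$.
In particular $[\J Z]$ is invariant under $\Lie$, and $\J$ is normalized by $e^{ih}$ for hermitian $h$.

Keep the notation of the previous proof and let $R_0=\{r\in R\mid e_{12}r\in\J\}$.
Again any $e_{ij}$ with $i\ne j$ may replace $e_{12}$.
The identity $[e_{12}r,e_{23}s]=e_{13}rs$ shows that $R_0$ is a closed ideal of $R$.
As $R$ is isomorphic to a C*-algebra, products span a dense subspace of $R_0$.
Since $\J$ is an algebra and $(e_{ij}r)(e_{ji}s)=e_{ii}rs$, the ideal $\J_0=\sum e_{ij}R_0$ of $\A_\la$ is contained in $\J$.

Apply the last paragraph of the previous proof to $x\in\J$.
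It gives $x=a+d$ with $a\in\J_0$, $d\in\C\cap\J$ and $[d,R]\subseteq R_0$.
Hence $[\J,\A_\la]\subseteq\J_0$.
For $a,a'\in\A_\la$ and $b\in\A_\mu$ we obtain
\[
[[a,a'],b]=[[a,b],a']+[a,[a',b]]\in\J_0.
\]
Commutators span a dense subspace of $\A_\la$, so $[\A_\la,\A_\mu]\subseteq\J_0$.
Thus $\J=\J_0$ is an ideal of $\A_\la$, and by symmetry also of $\A_\mu$.
Both algebras induce on $\J$ the involution of $\Lie$, and the remaining assertions follow.
\end{proof}

\subsection{Isometries of stabilizations}

Let $X$ be a non-zero operator space and $Z=\K(H)\otimes X$.
It carries the two commuting actions
\[
\la(a)z=(a\otimes1)z \qand \rho(a)z=z(a^t\otimes1).
\]
If $s_1,\dots,s_n\in\B(H)$ are isometries with orthogonal ranges, then
\begin{equation}\label{eq:norms}
\|[z_{ij}]\|_{M_n(Z)}=\Big\|\sum_{i,j}\la(s_i)\rho(s_j)z_{ij}\Big\|.
\end{equation}

\begin{lemma}\label{L: herm}
The algebras $\A_\la$ and $\A_\rho$ commute.
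Moreover $e^{ih}$ is a complete isometry for every hermitian operator $h$ on $Z$.
\end{lemma}

\begin{proof}
Suppose that $W=Z(\la,\rho)$ is non-zero.
It is a closed $\K(H)$-bimodule, so it contains $M_2\otimes x$ for some $x\ne0$, where $M_2$ is a corner of $\K(H)$.
By Theorem \ref{T: dichotomy}, the map $a\otimes b\mapsto\la(a)\rho(b)|_W$ factors through a $*$-homomorphism from $M_2\otimes M_2$ to $\M(\J(\la,\rho))$.
So it is contractive.
On $M_2\otimes x$ it is the identity representation of $M_4$ on $\bC^4$, with the matrix units as orthonormal basis.
Some unitary of $M_4$ therefore sends $(e_{11}+e_{22})\otimes x$ to $\sqrt2\,e_{11}\otimes x$.
This gives $\sqrt2\|x\|\le\|x\|$, a contradiction.
Hence $\J(\la,\rho)=0$.

Let $u_1,\dots,u_n\in\A_\la$ and $v_1,\dots,v_n\in\A_\rho$ be any two families of isometries with orthogonal ranges.
Then $u=\sum u_i\la(s_i)^*$ and $v=\sum v_j\rho(s_j)^*$ are contractions.
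The product $uv$ carries the sum in \eqref{eq:norms} to $\sum u_iv_jz_{ij}$, and $u^*v^*$ carries it back.
So $\|[z_{ij}]\|=\|\sum u_iv_jz_{ij}\|$.
By Proposition \ref{P: hull}, conjugation by $U=e^{ih}$ is a $*$-automorphism of $\A_\la$ and of $\A_\rho$.
Therefore
\[
\|[Uz_{ij}]\|=\Big\|\sum(Uu_iU^{-1})(Uv_jU^{-1})Uz_{ij}\Big\|=\Big\|\sum u_iv_jz_{ij}\Big\|=\|[z_{ij}]\|. \qedhere
\]
\end{proof}

Now let $T\colon Z\to\K(H)\otimes Y$ be a surjective linear isometry.
Pulling back the two actions on $\K(H)\otimes Y$ gives actions $\la'$ and $\rho'$ on $Z$, and $\A_{\la'}$ commutes with $\A_{\rho'}$ by Lemma \ref{L: herm}.
Consider the array of ideals
\begin{equation}\label{eq:array}
\begin{matrix}\J(\la,\la')&\J(\la,\rho')\\[2pt] \J(\rho,\la')&\J(\rho,\rho')\end{matrix}
\end{equation}
Two entries in the same row or column are commuting ideals of one of the four C*-algebras.
By \eqref{eq:orth} their product is zero.

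\begin{lemma}\label{L: small}
If $\delta(X)<\dim H$, then the sum of each column of \eqref{eq:array} acts non-degenerately on $Z$.
\end{lemma}

\begin{proof}
We treat the first column.
Let $W=[(\J(\la,\la')+\J(\rho,\la'))Z]$ and let $e\in\K(H)$ be a diagonal rank one projection.
On $Z/W$ the action $\la'$ commutes with $\la$ and $\rho$.
So it leaves invariant the subspace $Q=\la(e)\rho(e)(Z/W)$, which is the image of $e\otimes X$.
In particular $\delta(Q)<\dim H$.

Suppose that $Q\ne0$.
Since $\la'(\K(H))$ acts non-degenerately, there are $k\in I$ and a non-zero $q\in Q$ with $\la'(e_{kk})q=q$.
The vectors $\la'(e_{lk})q$, for $l\in I$, are linearly independent and at mutual distance at least $\|q\|$.
Hence $\delta(Q)\ge\dim H$, a contradiction.
So the bimodule $W$ contains $e\otimes X$, and $W=Z$.
\end{proof}

\begin{lemma}\label{L: unital}
If $X$ is unital, then the sum of each row of \eqref{eq:array} acts non-degenerately on $Z$.
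\end{lemma}

\begin{proof}
We treat the first row, and write $\J=\J(\la,\la')+\J(\la,\rho')$.
This is a closed ideal of $\A_\la$.
Let $\T$ be the TRO envelope of $Z$.
For $z,w\in Z$ define
\[
L(z,w)\colon Z\to\T, \qquad L(z,w)y=zw^*y.
\]
The map $L$ is sesquilinear and $\|L(z,w)\|\le\|z\|\|w\|$.
We regard $\B(Z)$ as a closed subspace of $\B(Z,\T)$.
Let $e$ be a rank one projection and $v=e\otimes1\in Z$.
The relation $vv^*y=\la(e)y$ holds in any unital realization of $X$ and passes to $\T$.
So $L(v,v)=\la(e)$.

Let $u,u'\in\B(H)$ be unitaries and $U=\la'(u)\rho'(u')$.
Each factor has the form $e^{ih}$ with $h$ hermitian.
By Lemma \ref{L: herm}, $U$ is a complete isometry for the original matrix norms of $Z$, so it extends to a triple automorphism of $\T$.
Hence $L(Uv,Uv)=U\la(e)U^{-1}$.
For $a\in\A_\la$ we have
\[
\la'(u)a\la'(u)^{-1}-a=[\la'(u),a]\la'(u^*)\in\J(\la,\la'),
\]
and similarly for $\rho'(u')$.
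Therefore $L(Uv,Uv)\in\la(e)+\J$.

Every isometry in $\B(H)$ is a strong limit of unitaries.
On bounded sets the maps $a\mapsto\la'(a)z$ and $a\mapsto\rho'(a)z$ are continuous from the strong topology to the norm topology.
It follows that
\begin{equation}\label{eq:L}
L(z,z)\in\la(e)+\J \quad\text{for } z=\la'(s)\rho'(s')v,
\end{equation}
whenever $s$ and $s'$ are isometries.
Fix isometries $s_1,s_2$ with orthogonal ranges and put $z_{ij}=\la'(s_i)\rho'(s_j)v$.
Apply \eqref{eq:L} to $s=\xi_1s_1+\xi_2s_2$ and $s'=\eta_1s_1+\eta_2s_2$, for unit vectors $\xi,\eta\in\bC^2$.
Polarizing in $\xi$ and then in $\eta$ gives
\[
L(z_{ij},z_{kl})\in\delta_{ik}\delta_{jl}\la(e)+\J.
\]
So $L(z,z)\in2\la(e)+\J$ for $z=z_{11}+z_{22}$.
But \eqref{eq:norms}, applied in $\K(H)\otimes Y$, shows that $\|z\|=\|Tv\|=1$.
Hence the projection $\la(e)+\J$ has norm at most $1/2$ in $\A_\la/\J$, and so it is zero.
Thus $\J$ contains $\la(\K(H))$, which acts non-degenerately.

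For the second row use the maps $y\mapsto yw^*z$ in place of $L(z,w)$.
\end{proof}

\begin{theorem}\label{T: kadison}
Let $X$ and $Y$ be operator spaces and let $H$ be an infinite dimensional Hilbert space.
Suppose that $X$ is unital or that $\delta(X)<\dim H$.
Let $T\colon\K(H)\otimes X\to\K(H)\otimes Y$ be a surjective linear isometry.
Then there are completely isometric decompositions
\[
X=X_+\oplus_\infty X_- \qand Y=Y_+\oplus_\infty Y_-
\]
such that $T$ maps $\K(H)\otimes X_+$ completely isometrically onto $\K(H)\otimes Y_+$, and $\K(H)\otimes X_-$ completely anti-isometrically onto $\K(H)\otimes Y_-$.
\end{theorem}

\begin{proof}
Replacing $T$ by $T^{-1}$ transposes the array \eqref{eq:array} and does not affect the conclusion.
By Lemmas \ref{L: small} and \ref{L: unital} we may thus assume that the sum of each row acts non-degenerately.
Then the C*-algebras
\[
\M(\J(\la,\la'))\oplus\M(\J(\la,\rho')) \qand \M(\J(\rho,\rho'))\oplus\M(\J(\rho,\la'))
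\]
act unitally and contractively on $Z$.
Let $p$ and $q$ be the operators given by the units of their first summands.
So $p$ has range $Z(\la,\la')$ and kernel $Z(\la,\rho')$, while $q$ has range $Z(\rho,\rho')$ and kernel $Z(\rho,\la')$.
The entries of each column of \eqref{eq:array} have zero product.
Taking limits along approximate identities gives $p(1-q)=0$ and $(1-p)q=0$.
Hence $p=q$.

Put $Z_+=pZ$ and $Z_-=(1-p)Z$.
Both are invariant under all four actions.
Therefore $Z_\pm=\K(H)\otimes X_\pm$ and $TZ_\pm=\K(H)\otimes Y_\pm$, for complementary closed subspaces $X_\pm$ of $X$ and $Y_\pm$ of $Y$.
Let $s_1,s_2,\dots$ be isometries in $\B(H)$ with orthogonal ranges.
The operators
\[
\la(s_1)p+\la(s_2)(1-p) \qand \rho(s_1)p+\rho(s_2)(1-p)
\]
come from isometries in the two C*-algebras above, so they are isometric on $Z$.
Applying their product to $z\in Z$ and using \eqref{eq:norms} we get
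\[
\|z\|=\|\la(s_1)\rho(s_1)pz+\la(s_2)\rho(s_2)(1-p)z\|=\max\{\|pz\|,\|(1-p)z\|\}.
\]
Since $M_n(X)\subseteq Z$ and $M_n(Y)\subseteq TZ$ for all $n$, both decompositions are complete $\ell^\infty$-sums.

The ideal $\J(\la,\rho')$ vanishes on $Z_+$, so $\la$ commutes with $\rho'$ there.
By Theorem \ref{T: dichotomy}, the operators
\[
u=\sum_{i=1}^n\la'(s_i)\la(s_i^*) \qand v=\sum_{j=1}^n\rho'(s_j)\rho(s_j^*)
\]
act on $Z_+$ as partial isometries of $\M(\J(\la,\la'))$ and $\M(\J(\rho,\rho'))$.
Hence they are contractions on $Z_+$.
For $z_{ij}\in Z_+$ we have
\[
uv\sum\la(s_i)\rho(s_j)z_{ij}=\sum\la'(s_i)\rho'(s_j)z_{ij}.
\]
By \eqref{eq:norms} this gives $\|[Tz_{ij}]\|\le\|[z_{ij}]\|$.
Exchanging the primed and unprimed actions gives the reverse inequality.
On $Z_-$ the same argument applies with $\la'$ and $\rho'$ exchanged, and it yields $\|[Tz_{ji}]\|=\|[z_{ij}]\|$.
\end{proof}

\section{Applications}\label{S: app}

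\subsection{Strong $\Delta$-equivalence}

We can now state the stable isomorphism theorem of \cite{EleKak17} without matrix norms.

\begin{theorem}\label{T: morita}
Let $X$ and $Y$ be operator spaces that are both separable or both unital.
Suppose that $\max\{\aleph_0,\delta(X),\delta(Y)\}<|I|<|J|$.
The following are equivalent:
\begin{enumerate}
\item $X$ and $Y$ are strongly $\Delta$-equivalent;
\item $\K_{I,J}\otimes X$ and $\K_{I,J}\otimes Y$ are linearly isometric Banach spaces;
\item their open unit balls are biholomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds then $X$ and $Y$ are stably isomorphic by Theorem \ref{T: EK}.
Tensoring with $\K_{I,J}$ gives (2).
If (2) holds then Theorem \ref{T: main}, with $p=\infty$ and $C_1=C_2=1$, gives a complete isometry of $\K_\La\otimes X$ onto $\K_\La\otimes Y$.
Then (1) follows from Theorem \ref{T: EK}.
By the theorem of Kaup and Upmeier \cite{KauUpm76}, two Banach spaces are linearly isometric if and only if their open unit balls are biholomorphic.
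So (2) and (3) are equivalent.
\end{proof}

Smaller stabilizations lose only the distinction between a summand and its opposite.

\begin{corollary}\label{C: op}
Let $X$ and $Y$ be operator spaces.
Suppose that $X$ is unital and $H$ is separable and infinite dimensional, or that $X$ and $Y$ are separable and $H$ is non-separable.
Then $\K(H)\otimes X$ and $\K(H)\otimes Y$ are linearly isometric if and only if $X=X_+\oplus_\infty X_-$ and $Y=Y_+\oplus_\infty Y_-$, with $X_+$ stably isomorphic to $Y_+$ and $X_-$ stably isomorphic to $Y_-^{\op}$.
\end{corollary}

\begin{proof}
The forward implication follows from Theorem \ref{T: kadison}, together with Theorem \ref{T: EK} when $H$ is non-separable.
For the converse use that transposition is an isometry of $\K(H)\otimes Y_-^{\op}$ onto $\K(H)\otimes Y_-$.
\end{proof}

In particular, let $X$ and $Y$ be unital operator spaces, such as operator systems, and suppose that $X$ is not a non-trivial complete $\ell^\infty$-sum.
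Then $\K\otimes X$ and $\K\otimes Y$ are isometric if and only if $X$ is strongly $\Delta$-equivalent to $Y$ or to $Y^{\op}$.

\subsection{Dual operator spaces}

By \cite[Theorem 2.5]{EPT10}, two dual operator spaces $X$ and $Y$ are $\Delta$-equivalent if and only if there are a set $\Gamma$ and a w*-continuous complete isometry of $M_{\Gamma,\Gamma}(X)$ onto $M_{\Gamma,\Gamma}(Y)$.

\begin{theorem}\label{T: dual}
Let $X$ and $Y$ be dual operator spaces with preduals $X_*$ and $Y_*$.
Suppose that $\max\{\aleph_0,\delta(X_*),\delta(Y_*)\}<|I|<|J|$.
Then $X$ and $Y$ are $\Delta$-equivalent if and only if there is a w*-continuous linear isometry of $M_{I,J}(X)$ onto $M_{I,J}(Y)$.
\end{theorem}

\begin{proof}
Let $\ka$ be the maximum in the statement and let $|\La|=\ka$.
Such an isometry exists exactly when $S^1_{I,J}(X_*)$ and $S^1_{I,J}(Y_*)$ are isometric.
By Corollary \ref{C: distance} this happens exactly when $S^1_\La(X_*)$ and $S^1_\La(Y_*)$ are completely isometric.
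The last condition implies $\Delta$-equivalence, and it does not depend on $I$ and $J$.
Conversely, $\Delta$-equivalence gives the required isometry for all $I$ and $J$ of cardinality at least $|\Gamma|$, and hence for all admissible $I$ and $J$.
\end{proof}

\subsection{C*-algebras}

Ricard and Roydor \cite[Theorem A]{RicRoy14} proved that a C*-algebra $B$ is $*$-isomorphic to $A$ in either of two cases: $A$ is separable and nuclear and $d_{\cb}(A,B)<1+3\cdot10^{-19}$, or $A$ is a von Neumann algebra and $d_{\cb}(A,B)<1+4\cdot10^{-6}$.
For Morita equivalence the ordinary distance is enough.

\begin{corollary}\label{C: AC}
Let $|I|=\aleph_1$ and $|J|=\aleph_2$.
\begin{enumerate}
\item Let $A$ and $B$ be separable C*-algebras with $A$ nuclear.
If $d(\K_{I,J}\otimes A,\K_{I,J}\otimes B)<1+3\cdot10^{-19}$, then $A$ and $B$ are strongly Morita equivalent.
\item Let $M$ and $N$ be von Neumann algebras with separable preduals.
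If $d(S^1_{I,J}(M_*),S^1_{I,J}(N_*))<1+4\cdot10^{-6}$, then $M$ and $N$ are Morita equivalent.
\end{enumerate}
\end{corollary}

\begin{proof}
Use Corollary \ref{C: distance} with $p=\infty$ and $p=1$ respectively.
Then apply the theorem of Ricard and Roydor to $\K\otimes A$ and to $\B(\ell^2)\mathbin{\overline\otimes}M$.
\end{proof}

By \eqref{eq:main}, any property of separable operator spaces $X$ that depends only on the complete isomorphism class of $\K\otimes X$ is a Banach space property of $\K_{I,J}\otimes X$.
Exactness, meaning finiteness of the exactness constant, is one example.
It passes to subspaces, completely isomorphic spaces, opposites, finite direct sums and stabilizations, and for C*-algebras it is the usual notion \cite[Chapter 17]{Pis03}.
Separable exact C*-algebras embed in $\mathcal{O}_2$ \cite{KirPhi00}.
So by Corollary \ref{C: distance} a separable C*-algebra $A$ is exact if and only if the Banach space $\K_{I,J}\otimes A$ embeds isomorphically in $\K_{I,J}\otimes\mathcal{O}_2$.

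\subsection{The size of the index sets}

We first show that both index sets must be uncountable.

\begin{example}\label{E: countable}
There are separable operator spaces $X$ and $Y$ such that $\K_{\bN,J}\otimes X$ and $\K_{\bN,J}\otimes Y$ are isometric for every set $J$, while $Y$ is exact and $X$ is not.

Let $E$ be a separable operator space that is not exact, such as the full C*-algebra of the free group on two generators.
Put $X=\operatorname{MIN}(\ell^2)\otimes E$.
It contains $E$, so it is not exact.
Let $G=\K_{\bN,\{1\}}\otimes E$ be the space of columns over $E$, and let $\mathrm{R}$ be the row Hilbert space.
Let $Y$ be the image of $G$ in $\ell^\infty(\Theta,\mathrm{R})$, where $\Theta$ is the set of all complete contractions $G\to\mathrm{R}$.
Now $\ell^\infty(\Theta,\mathrm{R})$ is a TRO whose left C*-algebra is commutative.
Its linking algebra is therefore nuclear, and so $Y$ is exact.

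A matrix over $\mathrm{R}$ is normed by its products with unit scalar rows $\xi$.
A row over $G$ is normed by the maps in $\Theta$, as one sees by compressing to one vector on the left and to a finite dimensional subspace on the right.
Hence
\[
\|y\|_{M_{n,m}(Y)}=\sup_{\|\xi\|=1}\|\xi y\|_{M_{1,m}(G)}.
\]
Consider a finitely supported array $(x_{ijk})$ in $E$, with $i,k\in\bN$ and $j\in J$.
It defines an element of $\K_{\bN,J}\otimes X$, with row index $i$ and with $k$ indexing the basis of $\ell^2$.
It also defines an element of $\K_{\bN,J}\otimes Y$, with row index $k$ and with $i$ indexing the entries of a column in $G$.
In both spaces its norm is
\[
\sup_{\|\xi\|=1}\Big\|\Big[\sum_k\xi_kx_{ijk}\Big]_{i,j}\Big\|_{\K_{\bN,J}\otimes E}.
\]
So the two Banach spaces are isometric.
\end{example}

Taking $J=\bN$ shows that the hypothesis on $X$ in Theorem \ref{T: kadison} cannot be dropped.
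Passing to opposites gives an example with countably many columns and any number of rows.
Next we show that the two cardinals must be different.

\begin{example}\label{E: square}
If $|I|=|J|$, then $\K_{I,J}\otimes X$ and $\K_{I,J}\otimes X^{\op}$ are isometric for every $X$.
Phillips \cite{Phi01} constructed separable unital C*-algebras that are not stably isomorphic to their opposites.
By \cite[Corollary 5.2]{EleKak17} and \cite{BGR77}, such an algebra is not strongly $\Delta$-equivalent to its opposite.
Together with Example \ref{E: countable}, this shows that $(\aleph_1,\aleph_2)$ is the least pair of infinite cardinals for which Theorem \ref{T: morita} holds for all separable operator spaces.
\end{example}

\begin{remark}
Theorem \ref{T: kadison} has no isomorphic counterpart for unital spaces and separable $H$.
For $X$ and $Y$ as in Example \ref{E: countable}, form the unital operator algebra
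\[
\widetilde X=\left\{\begin{bmatrix}\al&x\\0&\al\end{bmatrix}\;\middle|\;\al\in\bC,\ x\in X\right\},
\]
and likewise $\widetilde Y$.
They are completely isomorphic to $\bC\oplus X$ and $\bC\oplus Y$.
So $\K\otimes\widetilde X$ and $\K\otimes\widetilde Y$ are isomorphic Banach spaces, and only one of them is exact.
We do not know whether Corollary \ref{C: square} remains true for separable spaces when $|I|=\aleph_1$.
For isometries and $p=\infty$ that case is settled by Corollary \ref{C: op}.
\end{remark}

\end{document}
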